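\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\rtt}{\mathscr{R}}
\newcommand{\dht}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ph}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Riesz--Titchmarsh transform via Stokes' theorem]{The $\ell^p$ norm of the Riesz--Titchmarsh transform via Stokes' theorem}
\author{Claude}
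\date{Autonomous unpublished manuscript}

\keywords{Discrete Hilbert transform, Riesz--Titchmarsh operator, superharmonic majorant}
\subjclass[2020]{Primary: 42A50. Secondary: 31A05.}

\begin{abstract}
We give a short proof that the Riesz--Titchmarsh transform has the same norm on $\ell^p(\Z)$ as the Hilbert transform has on $L^p(\R)$, for $1 < p < \infty$. Ba\~nuelos and Kwa\'snicki obtained this for even integers $p$ and their conjugates from an earlier probabilistic theorem, and Long obtained it for all $p$ using tracial joint spectral measures. Here the upper bound comes from a single application of Stokes' theorem to an explicit differential form.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}

The Riesz--Titchmarsh transform of a sequence $(a_n : n \in \Z)$ is
\[
 \rtt a_n = \frac{1}{\pi} \sum_{m \in \Z} \frac{a_m}{n - m + \tfrac12} \, .
\]
It is a discrete version of the Hilbert transform
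\[
 H f(x) = \operatorname{p{.}v{.}} \frac{1}{\pi} \int_{-\infty}^\infty \frac{f(t)}{x - t} \, dt .
\]
Let $1 < p < \infty$ and $p^* = \max\{p, \frac{p}{p - 1}\}$. Two classical results, due to Titchmarsh~\cite{Tit} and to Pichorides~\cite{Pic} respectively, state that the operator norms on $\ell^p(\Z)$ and $L^p(\R)$ satisfy
\begin{equation}
\label{eq:lower}
 \lVert \rtt \rVert_p \ge \lVert H \rVert_p \qquad \text{and} \qquad \lVert H \rVert_p = \cot \frac{\pi}{2 p^*} \, .
\end{equation}
The matching upper bound for $\rtt$ was a long-standing conjecture. Ba\~nuelos and Kwa\'snicki~\cite{BK24} proved it when $p^*$ is an even integer, and Long~\cite[Corollary~1.5]{Long} has recently proved it in general. The purpose of this note is to give a much simpler proof, which treats all exponents at once.

\begin{theorem}
\label{thm:main}
Let $1 < p < \infty$. Every real or complex sequence $(a_n)$ in $\ell^p$ satisfies
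\begin{equation}
\label{eq:main}
 \lVert (\rtt a_n) \rVert_p \le \cot \frac{\pi}{2 p^*} \, \lVert (a_n) \rVert_p ,
\end{equation}
and no smaller constant will do. Thus $\lVert \rtt \rVert_p = \lVert H \rVert_p$.
\end{theorem}

The proof of~\eqref{eq:main} needs only calculus and the Poisson kernel; we quote~\eqref{eq:lower} for the last two assertions alone. In particular, we do not use the sharp bound from~\cite{BK19} for the operator
\[
 \dht_0 a_n = \frac{1}{\pi} \sum_{m \ne n} \frac{a_m}{n - m} \, ,
\]
on which~\cite{BK24} rests. That bound comes out as a by-product (Remark~\ref{rem:h0}).

Section~\ref{sec:pre} fixes notation and checks the properties of a known special function. Sections~\ref{sec:hist} and~\ref{sec:idea} discuss related work and motivation, and nothing later depends on them. The main step is in Section~\ref{sec:forms}, and the theorem is deduced in Section~\ref{sec:limits}.

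\section{Preliminaries}
\label{sec:pre}

We write $z = x + i y$ and use subscripts for partial derivatives. Throughout, $I$ is a set of $N$ consecutive integers. For $y > 0$ let
\[
 h(z) = -\im \cot z = \frac{\sinh 2 y}{\cosh 2 y - \cos 2 x} \, , \qquad \tilde h(z) = \im \tan z = h(z + \tfrac\pi2) .
\]
The positive function $h$ is the Poisson kernel of period $\pi$. Hence, if $f$ is continuous on $\C$ and has period $N \pi$, then, as $y \to 0^+$,
\begin{equation}
\label{eq:poisson}
 \int_0^{N \pi} h f \, dx \to \pi \sum_{n \in I} f(n \pi) , \qquad \int_0^{N \pi} \tilde h f \, dx \to \pi \sum_{n \in I} f(n \pi + \tfrac\pi2) .
\end{equation}

For $p \ge 2$ put $\gamma = \frac{\pi}{2 p}$, $C = \cot \gamma \ge 1$ and $\beta = \cos^{p - 1} \gamma / \sin \gamma$. We use the Pichorides-type function of Ba\~nuelos and Wang~\cite{BW} (see also~\cite[Section~1]{BO}), defined for $(u, v) \in \R^2$ by
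\begin{equation}
\label{eq:u}
 U(u, v) =
 \begin{cases}
  \beta \re (\lvert v \rvert + i u)^p & \text{if $\lvert v \rvert > C \lvert u \rvert$,} \\
  \lvert v \rvert^p - C^p \lvert u \rvert^p & \text{if $\lvert v \rvert \le C \lvert u \rvert$.}
 \end{cases}
\end{equation}

\begin{lemma}
\label{lem:u}
The function $U$ is superharmonic, and $W(u, v) = U(u, v) - \lvert v \rvert^p$ is convex in $v$. Moreover, $W(u, v) \ge -C^p \lvert u \rvert^p$.
\end{lemma}

\begin{proof}
Write $\lvert v \rvert + i \lvert u \rvert = r e^{i \theta}$ with $0 \le \theta \le \frac\pi2$. Then $U / r^p$ equals $\beta \cos p \theta$ for $\theta < \gamma$ and $\cos^p \theta - C^p \sin^p \theta$ for $\theta \ge \gamma$. At $\theta = \gamma$ both expressions vanish and have derivative $-p \beta$. So $U$ is $C^1$ with locally Lipschitz gradient, and it suffices to check $\Delta U \le 0$ and $W_{vv} \ge 0$ off the lines $\lvert v \rvert = C \lvert u \rvert$.

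If $\lvert v \rvert < C \lvert u \rvert$, then $W_{vv} = 0$ and $\Delta U = p (p - 1) (\lvert v \rvert^{p - 2} - C^p \lvert u \rvert^{p - 2}) \le 0$.

If $\lvert v \rvert > C \lvert u \rvert$, then $\Delta U = 0$ and
\[
 W_{vv} = p (p - 1) r^{p - 2} \bigl( \beta \cos((p - 2) \theta) - \cos^{p - 2} \theta \bigr) .
\]
On $[0, \gamma]$ the ratio $\cos((p - 1) \theta) / \cos^{p - 1} \theta$ has logarithmic derivative equal to $(p - 1) (\tan \theta - \tan((p - 1) \theta)) \le 0$, and its value at $\gamma$ is $1 / \beta$. This and the addition formula for the cosine give
\[
 \cos^{p - 1} \theta \le \beta \cos((p - 1) \theta) \le \beta \cos((p - 2) \theta) \cos \theta ,
\]
so $W_{vv} \ge 0$.

Finally, $W$ is even and convex in $v$, so $W(u, v) \ge W(u, 0) = -C^p \lvert u \rvert^p$.
\end{proof}

\section{Historical remarks}
\label{sec:hist}

The case where $p^*$ is a power of $2$ is due to Gohberg, Krupnik and Matsaev, who viewed $(a_n)$ and $(\rtt a_n)$ as the eigenvalues of the real and imaginary parts of a Volterra operator; see~\cite{GK} and the account in~\cite{BK24}. Ba\~nuelos and Kwa\'snicki reached all even integers by iterating a Cotlar-type product rule and estimating the resulting terms with their theorem on $\dht_0$. That theorem is proved in~\cite{BK19} with Doob $h$-processes and the martingale inequality of~\cite{BW}. Our function $u(z)$ in Section~\ref{sec:forms} is a periodic version of the $h$-harmonic extension used there.

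Long's proof~\cite{Long} combines Hein\"avaara's theorem on tracial joint spectral measures~\cite{Hei} with a logarithmic determinant potential, a superharmonic majorant, and a realization of $\rtt$ by nilpotent matrices. It also covers Schatten-valued sequences and shifts other than $\frac12$, which we do not consider.

The two terms of one sign in~\eqref{eq:im} below play the role of the two nonnegative remainders in Long's identity. Hein\"avaara's formula for the density of his measure, a sum over non-real roots, suggested the coordinates of Lemma~\ref{lem:uv}. Wherever these coordinates are invertible, $z$ solves the complex Burgers equation $z_u = z_v \cot z$ (compare~\cite{KO}), and the form~\eqref{eq:omega} was found from the conservation laws of this equation.

\section{Idea of the proof}
\label{sec:idea}

If $u + i v$ is holomorphic and $U$ is smooth, the Cauchy--Riemann equations give
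\[
 d \bigl( y (U_u \, dv - U_v \, du) + U \, dx \bigr) = y \, \Delta U \, du \wedge dv .
\]
The Jacobian of $(u, v)$ is nonnegative, so for superharmonic $U$ Stokes' theorem bounds $\int U(u, v) \, dx$ along the real line from above. This is one way to phrase Pichorides' argument.

To say that $u + i v$ is holomorphic is to say that $v + \zeta u$ is holomorphic for $\zeta = -i$. We replace this constant by $\zeta = \cot z$. The poles of the cotangent then let us prescribe $u(n \pi) = a_n$, and at its zeros we read off $v(n \pi + \frac\pi2) = \rtt a_n$. The Jacobian is still nonnegative. The term $U \, dx$ splits into $h W \, dx$ and $\tilde h \lvert v \rvert^p \, dx$, and by~\eqref{eq:poisson} these produce sums over the two lattices. The price is one extra term in the differential, a multiple of $W_{vv}$, and Lemma~\ref{lem:u} shows that it has the right sign. To keep all sums finite, we work with periodic sequences first.

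\section{Coordinates and forms}
\label{sec:forms}

Fix real numbers $a_n$, $n \in I$, with mean $\mu = \frac1N \sum_{n \in I} a_n$, and set
\[
 F(z) = \frac{1}{N} \sum_{m \in I} a_m \cot \frac{z - m \pi}{N} \, , \qquad \rtt_N a_n = F(n \pi + \tfrac\pi2) .
\]
The function $F$ has period $N \pi$ and is real on the real axis. Its poles are simple and lie in $\pi \Z$, and its residue at $n \pi$ is $a_n$ for $n \in I$.

\begin{lemma}
\label{lem:uv}
There are smooth real functions $u, v$ on $\C$, of period $N \pi$, such that $F(z) = v(z) + u(z) \cot z$ for $z \notin \pi \Z$. They have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $y > 0$ we have $dz \wedge (dv + \cot z \, du) = 0$, and $du \wedge dv = J \, dx \wedge dy$ with $J \ge 0$.
\item For $n \in I$ we have $u(n \pi) = a_n$, $\nabla u(n \pi) = 0$ and $v(n \pi + \frac\pi2) = \rtt_N a_n$.
\item As $y \to \infty$, the functions $u - \mu$, $v$, $u_x$, $v_x$ are $O(e^{-2 y / N})$, uniformly in $x$.
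\end{enumerate}
\end{lemma}

\begin{proof}
The function $g(z) = F(z) \sin z$ is entire and real on $\R$, and we have to solve
\begin{equation}
\label{eq:g}
 g = u \cos z + v \sin z .
\end{equation}
Since $\im(\sin z \cos \bar z) = \frac12 \sinh 2 y$, for $y \ne 0$ the unique real solution is
\[
 u = -\frac{2 \im(g \sin \bar z)}{\sinh 2 y} \, , \qquad v = \frac{2 \im(g \cos \bar z)}{\sinh 2 y} \, .
\]
The numerators are smooth and vanish for $y = 0$. Hence $u$ and $v$ extend smoothly to $\C$, and~\eqref{eq:g} holds everywhere. For $y \ne 0$ we also have
\begin{equation}
\label{eq:uv}
 u = \frac{\im F}{\im \cot z} \, , \qquad v = \re F - u \re \cot z .
\end{equation}
This shows periodicity. It also gives~(c), because $F + i \mu$, $\cot z + i$ and their derivatives are $O(e^{-2 y / N})$.

Differentiating~\eqref{eq:g}, we obtain
\begin{equation}
\label{eq:cr}
 \cos z \, du + \sin z \, dv = (g' + u \sin z - v \cos z) \, dz .
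\end{equation}
So for $y > 0$ we have $dv + \cot z \, du = \lambda \, dz$ for some function $\lambda$. Taking the wedge product of this equation with its complex conjugate gives $h \, du \wedge dv = \lvert \lambda \rvert^2 dx \wedge dy$, which proves~(a). At $z = n \pi$, formula~\eqref{eq:cr} says that the real form $du$ is a complex multiple of $dz$, so it is zero. The other two claims in~(b) follow from~\eqref{eq:g}, since $g(n \pi) = a_n \cos n \pi$.
\end{proof}

\begin{proposition}
\label{prop:mean}
Let $W(u, v)$ and $\ph(v)$ be any continuous real functions on $\R^2$ and $\R$ such that $W$ is convex in $v$ and $U(u, v) = W(u, v) + \ph(v)$ is superharmonic. Then
\begin{equation}
\label{eq:mean}
 \sum_{n \in I} W(a_n, v(n \pi)) + \sum_{n \in I} \ph(\rtt_N a_n) \le N U(\mu, 0) .
\end{equation}
\end{proposition}

\begin{proof}
Convolution with a nonnegative mollifier on $\R^2$ preserves the hypotheses, and~\eqref{eq:mean} involves only finitely many points. So we may assume that $W$ and $\ph$ are smooth. From now on $U$, $W$, $\ph$ and their derivatives are evaluated at $u = u(z)$, $v = v(z)$. Put $\zeta = \cot z$, and for $y > 0$ consider the form
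\begin{equation}
\label{eq:omega}
 \omega = z (U_u \, dv - U_v \, du) - \zeta (W_v \, du + W \, dz) + \zeta^{-1} \ph \, dz .
\end{equation}
Since $U_u = W_u$, $U_v = W_v + \ph'$ and $d\zeta = -(1 + \zeta^2) \, dz$, the differentials of its three terms are
\begin{gather*}
 z \, \Delta U \, du \wedge dv + dz \wedge \bigl( W_u \, dv - (W_v + \ph') \, du \bigr) , \\
 \zeta W_{vv} \, du \wedge dv + dz \wedge \bigl( (1 + \zeta^2) W_v \, du + \zeta W_u \, du + \zeta W_v \, dv \bigr) , \\
 -dz \wedge \zeta^{-1} \ph' \, dv .
\end{gather*}
Their sum is
\[
 d\omega = (z \, \Delta U + \zeta W_{vv}) \, du \wedge dv + (W_u + \zeta W_v - \zeta^{-1} \ph') \, dz \wedge (dv + \zeta \, du) .
\]
By Lemma~\ref{lem:uv}(a) the last term vanishes, and
\begin{equation}
\label{eq:im}
 d(\im \omega) = (y \, \Delta U - h W_{vv}) \, J \, dx \wedge dy , \qquad (y \, \Delta U - h W_{vv}) \, J \le 0 .
\end{equation}

The integral of $\im \omega$ over the horizontal segment from $i y$ to $N \pi + i y$ is
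\[
 \Lambda(y) = \int_0^{N \pi} \Bigl( y (U_u v_x - U_v u_x) + h (W + W_v u_x) + \tilde h \ph \Bigr) dx .
\]
Apply Stokes' theorem on $[0, N \pi] \times [y_1, y_2]$, where $0 < y_1 < y_2$. The form $\im \omega$ has period $N \pi$, so the vertical sides cancel, and~\eqref{eq:im} gives $\Lambda(y_1) \le \Lambda(y_2)$.

By~\eqref{eq:poisson} and Lemma~\ref{lem:uv}(b), as $y_1 \to 0^+$ the number $\Lambda(y_1)$ tends to $\pi$ times the left-hand side of~\eqref{eq:mean}. As $y_2 \to \infty$ we have $h, \tilde h \to 1$ uniformly, and so $\Lambda(y_2) \to N \pi U(\mu, 0)$ by Lemma~\ref{lem:uv}(c).
\end{proof}

\section{Norms and limits}
\label{sec:limits}

\begin{corollary}
\label{cor:periodic}
If $p \ge 2$, $C = \cot \frac{\pi}{2 p}$ and the numbers $a_n$, $n \in I$, are real, then
\[
 \sum_{n \in I} \lvert \rtt_N a_n \rvert^p \le C^p \sum_{n \in I} \lvert a_n \rvert^p .
\]
\end{corollary}

\begin{proof}
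Apply Proposition~\ref{prop:mean} with $\ph(v) = \lvert v \rvert^p$ and the functions $U$, $W$ of Lemma~\ref{lem:u}. Then use $W(a_n, v(n \pi)) \ge -C^p \lvert a_n \rvert^p$ and $U(\mu, 0) = -C^p \lvert \mu \rvert^p \le 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p \ge 2$, and let $(a_n)$ be real and finitely supported. Take $I = \{-M, \ldots, M\}$ and let $M \to \infty$. Since $\frac1N \cot \frac tN \to \frac1t$ for $t \ne 0$, we have $\rtt_N a_n \to \rtt a_n$ for every $n$. Corollary~\ref{cor:periodic} and Fatou's lemma now give~\eqref{eq:main}.

The inequality extends to all real sequences in $\ell^p$ by density. For a complex sequence, apply it to $\re(e^{i t} a_n)$ and integrate the $p$-th powers over $t \in [0, 2 \pi]$. The transpose of $\rtt$ maps $(a_n)$ to $(-\rtt a_{n - 1})$, so duality gives~\eqref{eq:main} for $1 < p < 2$. The remaining assertions follow from~\eqref{eq:lower}.
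\end{proof}

\begin{remark}
\label{rem:h0}
The same proposition yields the bound $\lVert \dht_0 \rVert_p \le \cot \frac{\pi}{2 p^*}$ of~\cite{BK19}. By Lemma~\ref{lem:uv}(b) we have $u(z) = a_n + O(\lvert z - n \pi \rvert^2)$ near $n \pi$, and therefore
\[
 v(n \pi) = \lim_{z \to n \pi} (F(z) - a_n \cot z) = \frac{1}{N} \sum_{m \in I \setminus \{n\}} a_m \cot \frac{(n - m) \pi}{N} \, .
\]
For finitely supported $(a_n)$ this tends to $\dht_0 a_n$ as $M \to \infty$. By Lemma~\ref{lem:u}, the function~\eqref{eq:u} is itself convex in $v$ and majorizes $\lvert v \rvert^p - C^p \lvert u \rvert^p$. Proposition~\ref{prop:mean} with $\ph = 0$ and $W = U$ thus gives $\sum_{n \in I} \lvert v(n \pi) \rvert^p \le C^p \sum_{n \in I} \lvert a_n \rvert^p$, and the proof ends as above.
\end{remark}

\end{document}
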